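# The Price of Being Online in Streaming Codes for Variable-Size Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streaming codes recover lost packets within a fixed deadline. In live video, message sizes vary and are not known in advance, so the code must operate online. Rudow and Rashmi showed that online codes cannot match offline codes outside two parameter regimes, and asked how to define and attain online optimality elsewhere. This paper studies the competitive ratio: the least factor by which the redundancy of an online code must exceed the offline optimum on some message size sequence.

For bursts of length $b$ and lossless-delay $qb$, we prove that as the decoding deadline grows, this ratio converges exponentially fast to
$$\gamma_q=1+\max_{V\in\{1,2,\ldots\}}\frac{2qV}{V(V+1)+2q(q+1)} .$$
An explicit online code over any field attains the limit, and the converse covers all codes. The constants $\gamma_q$ tend to $1+1/\sqrt2$. We then show that $1+1/\sqrt2$ is also the optimal ratio for channels with both burst and arbitrary losses, in the limit where the lossless-delay is large relative to $b$ and small relative to the deadline. Finally, we bound the ratio by an absolute constant for all parameters of those channels.

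## I. Introduction

Interactive applications rarely have time to retransmit a lost packet, so they rely on erasure coding. In the streaming model of Martinian and Sundberg [4], one message packet arrives in each time slot. It must be decoded within $\tau$ slots despite bursts of up to $b$ losses.

Compressed video frames vary in size. It then pays to spread a large message over several channel packets, so that no burst erases too much of it. Spreading delays the message even when nothing is lost, and this lossless-delay is limited to $\tau_L$ slots [2]. The best way to spread depends on the sizes of later messages. An offline code knows these sizes, while an online code does not.

Rudow and Rashmi [1] proved that online codes match offline codes exactly when $\tau_L=0$, or when $\tau_L=\tau-b$ and $b\mid\tau$. For other parameters they left open what online optimality should mean and how to achieve it. We use the competitive ratio $\rho$ of the redundancy, which gives a guarantee for every sequence of sizes and needs no statistical model of the source.

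**Main contributions.** We give matching upper and lower bounds on $\rho$ for long deadlines.

1. For the burst channel with $\tau_L=qb$ and $q\ge1$, we prove $|\rho-\gamma_q|=O(2^{-\Omega(\tau/\tau_L)})$ (Corollary 1). The first values are $\gamma_1=7/5$, $\gamma_2=3/2$ and $\gamma_3=14/9$.
2. For every channel that can erase a burst of $b$ packets and never erases more than $b$ in a decoding window, we prove
$$\rho=1+\tfrac1{\sqrt2}\pm O\!\left(b/\tau_L+2^{-\Omega(\tau/\tau_L)}\right)$$
when $\tau\ge2\tau_L+b-1$ (Theorem 4). This includes the standard sliding-window channel with burst or arbitrary losses.
3. With no assumption on the parameters, $\rho<2$ for the burst channel and $\rho\le13$ for the sliding-window channel (Theorems 2 and 5). We do not claim that these two bounds are tight.

Section II gives the model. Section III presents the online code, and Section IV gives the matching converse. Section V treats general losses, and Section VI lists what remains open.

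## II. Background, System Model, and Related Work

### A. Background

For fixed-size messages, the burst channel has capacity $\tau/(\tau+b)$ [4], [5]. This remains an upper bound on the rate for variable-size messages [2]. The optimal code of [1] for $\tau_L=0$ decides in slot $i$ how many parity symbols to send in slot $i+\tau$. We adopt this timing.

The closest later work is [3], which treats $\tau_L=1$. It gives an optimal offline code, and an online code that is approximately optimal in expectation when it is given samples of the future sizes. A similar learning-based method was applied to partial bursts in [12]. Our encoders have no information about the future.

### B. System model

Write $L=\tau_L$, and assume $1\le b\le\tau$ and $0\le L\le\tau-b$. In slot $i\in\{0,\ldots,t\}$, the sender obtains a message $S[i]$ of $k_i$ independent uniform symbols from a finite field. It sends a packet $X[i]$ of $n_i$ symbols, which is a function of $S[0:i]$. The last $\tau$ messages are empty, as are all messages and packets outside $[0,t]$. Let $K(s,u)=\sum_{s\le i\le u}k_i$. As in [1], the receiver learns the sizes from a header that is not counted.

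A *channel* is a shift-invariant family of loss patterns $E\subseteq\mathbb Z$. A code must satisfy two constraints for every $i$.

- *Lossless-delay:* $S[i]$ is determined by $X[0:i+L]$.
- *Worst-case-delay:* for every pattern $E$, $S[i]$ is determined by the packets $X[j]$ with $j\le i+\tau$ and $j\notin E$.

The burst channel $C(b,\tau)$ erases bursts of at most $b$ slots, each followed by at least $\tau$ received slots. For $1\le a\le b$, the sliding-window channel $C(a,b,\tau)$ of [6] allows any pattern whose losses in each window of $\tau+1$ slots either number at most $a$ or lie within $b$ consecutive slots.

An *offline* encoder knows $k_0,\ldots,k_t$. An *online* encoder knows only $k_0,\ldots,k_i$ in slot $i$. The *redundancy* of a code is $\sum_i(n_i-k_i)$. For a given size sequence, $\mathrm{OPT}$ denotes the least redundancy of any offline code, linear or not, over any finite field.

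An online code is *$c$-competitive* if on every size sequence its redundancy is at most $c\cdot\mathrm{OPT}+c_0(t+1)$. Here $c_0$ accounts for rounding and is independent of $t$ and of the sizes. As in [1], the field may depend on a known maximum message size, but $c_0$ may not. The *competitive ratio* $\rho$ is the infimum of the attainable $c$. For large messages, a $c$-competitive code has rate at least $R/(R+c(1-R))$ on a sequence whose offline-optimal rate is $R$.

### C. Other related works

The fixed-size capacity of $C(a,b,\tau)$ was bounded in [6] and determined in [7], [8].

Provisioning a fixed multiple of the offline cost incurred so far is a known principle in online scheduling. It gives the optimal ratio $e$ for machine minimization with unit jobs and arbitrary deadlines [10]; see also [9]. Sun, Yang and Zhang [11] applied it to machines rented for a fixed period, using a monotone substitute for the offline optimum, and obtained ratio $6$.

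We borrow this principle. A parity symbol resembles a rented machine, but three further issues arise. It cannot protect messages whose deadlines precede it. It must be one fixed linear combination that works for every burst. Finally, the comparison is with arbitrary codes rather than schedules.

## III. Online Code Construction for Burst Losses

We first derive a lower bound on $\mathrm{OPT}$ that can be computed online. Fix any code, measure entropy in field symbols, and put
$$p_j=n_j-H(X[j]\mid X[0:j-1]),\qquad x_j^u=I(X[j];S[0:u]\mid X[0:j-1]).$$
Both quantities are nonnegative. The packets and the messages determine each other, so $\sum_jp_j$ is the redundancy. The next lemma extends the entropy argument of [1].

**Lemma 1.**

(i) If $s\le u'\le u$, then $K(s,u')\le\sum_{j=s}^{u'+L}x_j^u$.

(ii) If $E\subseteq[s,\infty)$ is contained in a loss pattern, then $\sum_{j\in E}x_j^u\le\sum_{j\in[s,u+\tau]\setminus E}p_j$.

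*Proof.* The sum in (i) equals $I(X[s:u'+L];S[0:u]\mid X[0:s-1])$. The messages $S[s:u']$ are independent of $X[0:s-1]$ and determined by $X[0:u'+L]$, which proves (i).

For (ii), note that $x_j^u=0$ when $j>u+\tau$. Let $Y=[s,u+\tau]\setminus E$. The packets $X[0:s-1]$ and $X_Y$ determine $S[0:u]$. By the chain rule, and since conditioning reduces entropy,
$$\begin{aligned}\sum_{j=s}^{u+\tau}x_j^u&=H(S[0:u]\mid X[0:s-1])=I(X_Y;S[0:u]\mid X[0:s-1])\\&\le\sum_{j\in Y}\big(n_j-H(X[j]\mid X[0:j-1],S[0:u])\big)=\sum_{j\in Y}(p_j+x_j^u).\end{aligned}$$
Cancelling the terms $x_j^u$ with $j\in Y$ proves (ii). ∎

Define the *benchmark* $G$ as follows. For $u<0$, set $G(u)=0$. For $u\ge0$, let $G(u)$ be the least number that is at least $G(u-1)$ and satisfies, for all $0\le s\le u$,
$$K(s,u)\le\sum_{l=1}^{N(s,u)}\big(G(u)-G(s-1+lb-\tau)\big),\qquad N(s,u)=\left\lceil\frac{u+L-s+1}{b}\right\rceil.\tag{1}$$
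Since $L+b\le\tau$, every argument $s-1+lb-\tau$ is less than $u$. So this is an explicit online recursion. By monotonicity, (1) also holds for $s<0$, and $G(u)=G(u-1)$ whenever $k_u=0$.

**Lemma 2.** Every nonnegative nondecreasing function $F$ that satisfies (1) in place of $G$ has $F\ge G$. If the channel can erase $b$ consecutive slots, then $G(t)\le\mathrm{OPT}$.

*Proof.* The first claim follows by induction on $u$. For the second, take an optimal code and let $F(u)=\sum_{j\le u+\tau}p_j$. The bursts of length $b$ that end at $y=s-1+lb$, for $1\le l\le N(s,u)$, cover $[s,u+L]$. By Lemma 1(ii), the sum of $x_j^u$ over such a burst is at most $F(u)-F(y-\tau)$. Lemma 1(i) now shows that $F$ satisfies (1). ∎

We next define the *$c$-Tracking Code* for a parameter $c\ge1$. It is systematic and works over every field.

**Encoding (high-level description).** Whenever the benchmark rises, the encoder reserves $c$ times that many parity symbols and schedules them $\tau$ slots ahead. It sends each message symbol as early as the reserved parity symbols can protect it.

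**Decoding (high-level description).** For each burst, every lost symbol is assigned its own parity symbol, which arrives after the burst and by the symbol's deadline. The assignment may differ between overlapping bursts. The coefficients are chosen so that all these assignments are decodable at once.

**Code construction (toy example).** Take $(\tau,b,L)=(3,1,1)$, $c=3/2$ and $(k_0,k_1)=(4,8)$. Then $G(0)=2$ and $G(1)=4$. Parity symbols $P_1,P_2,P_3$ are reserved for $X[3]$, and $P_4,P_5,P_6$ for $X[4]$. Three symbols of $S[0]$ go in $X[0]$, and the fourth comes first in $X[1]$. Five symbols of $S[1]$ follow in $X[1]$, and three go in $X[2]$. Each $P_i$ is the sum of the $i$th symbols of these packets, where present. The redundancy is $6$, against a benchmark of $4$. Had $S[1]$ been empty, it would have been $3$ against $2$.

**Code construction (detailed description).** Order the message symbols by message index, and the parity symbols by the slot in which they are sent. Break ties in a fixed way.

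*Reserving.* In slot $u$, reserve $\lceil c(G(u)-G(u-1))\rceil$ parity symbols for $X[u+\tau]$. Let $M(u)$ be the number reserved through slot $u$. A parity symbol is *live at $y$* if it is sent after slot $y$. The number that are reserved through slot $u$ and live at $y$ is
$$C_u(y)=\big(M(u)-M(y-\tau)\big)^+.$$

*Placing.* A message symbol sent in slot $j$ is *exposed at $y$* if $j\le y<j+b$, meaning that the length-$b$ burst ending at $y$ erases it. In slot $u$, place the symbols of $S[u]$ in order. Each goes in the first slot $j\in[u,u+L]$ such that, for every $y\in[j,j+b-1]$, fewer than $C_u(y)$ preceding symbols are exposed at $y$. If there is no such slot, placement *fails*.

*Assigning.* For $y=0,1,\ldots$, process in order the symbols exposed at $y$. A symbol keeps the parity symbol it held at $y-1$, provided that it is live at $y$ and not already held at $y$ by a preceding symbol. Otherwise, or if it is newly exposed, it *takes* the first parity symbol that is live and not yet held at $y$.

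*Defining coefficients.* Each message symbol $\alpha$ has a vector $h_\alpha$, indexed by parity symbols and initially zero. Let $e_P$ be the unit vector of $P$. When $\alpha$ takes $P$ at $y$:

1. Set $h_\alpha\leftarrow h_\alpha+e_P$.
2. If $P$ was held at $y-1$ by a symbol $\beta$ that is still exposed at $y$, set $h_\beta\leftarrow h_\beta-h_\alpha$. We say that $\alpha$ *displaces* $\beta$.

The value of $P$ is $\sum_\alpha h_\alpha(P)\,\alpha$, using the final vectors and summing over the symbols sent in slots before that of $P$. The placement, assignments and final vector of a symbol of $S[u]$ depend only on $k_0,\ldots,k_u$. Hence the code is online.

**Theorem 1.** If placement does not fail, the $c$-Tracking Code satisfies both delay constraints over $C(b,\tau)$. Its redundancy is at most $c\cdot\mathrm{OPT}+t+1$.

*Proof.* The lossless-delay constraint holds by placement, and the redundancy bound follows from Lemma 2. For the worst-case-delay constraint, we record three facts.

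(a) *A symbol of $S[u]$ holds only parity symbols reserved through slot $u$.* These are the first $C_u(y)$ live ones, and fewer than $C_u(y)$ preceding symbols are exposed at $y$.

(b) *If $\alpha$ displaces $\beta$, then $\alpha$ precedes $\beta$. Symbols move only to later parity symbols.* Had $\beta$ been processed first, it would have kept $P$. When $\alpha$ takes $P$, all earlier live parity symbols are already held, so $\beta$ moves to a later one. A symbol whose parity symbol stops being live also moves to a later one.

(c) *If $\alpha$ displaces $\beta$, then $\alpha$ is sent no later than $\beta$.* Suppose instead that $\alpha\in S[u]$ is sent in a slot $j$ after that of $\beta$. Then $j>u$ by (b), so slot $j-1$ was rejected for $\alpha$ while slot $j$ was accepted. Thus $C_u(j-1)$ symbols preceding $\alpha$ are exposed at $j-1$. By (a), they hold all live parity symbols reserved through $u$. But $\beta$ is also exposed at $j-1$, and by (a) and (b) it holds one of these. This is a contradiction.

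For a slot $y$, the *equations at $y$* are the forms $\sum_\alpha h_\alpha(P)\alpha$ for $P$ live at $y$, restricted to the symbols exposed at $y$. We show that the procedure maintains the following invariant.

> For every fully processed slot $y$, each symbol exposed at $y$ is a linear combination of the equations at $y$ up to and including the parity symbol it has held most recently.

Just after $y$ is processed, the vector of each exposed symbol, restricted to the parity symbols live at $y$, is the unit vector of the one it holds. This follows by induction. Before a symbol takes a parity symbol, its restricted vector is zero, because it is newly exposed, or its old parity symbol is no longer live, or step 2 cancelled it. So the invariant holds for $y$ at that point.

Now suppose that $\alpha$ takes $P$ at a later slot. By (c), the equations at $y$ change only if $\alpha$ is exposed at $y$, so assume it is. Let $\beta$ be the displaced symbol if there is one and it is exposed at $y$, and put $\beta=0$ otherwise. The update substitutes $\alpha-\beta$ for $\alpha$ in every equation at $y$, and then adds $\alpha-\beta$ to equation $P$.

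After the substitution, the old linear combinations yield $\alpha-\beta$ in place of $\alpha$, and every other symbol as before. By (b), $\alpha-\beta$ is obtained from equations before $P$. Adding it to equation $P$ therefore changes the span of no initial segment of the equations. Since $\beta$ is obtained from the equations up to $P$, so is $\alpha$. The invariant is preserved.

Finally, consider a burst $[j,j']$, and set $y=j+b-1$. By induction over bursts, all symbols sent before $j$ are known. A lost symbol of $S[u]$ has $u\le j'$, so all packets in $(y,u+\tau]$ arrive. The receiver can therefore compute the equations at $y$ that are sent through slot $u+\tau$. By (a) and the invariant, they determine the lost symbol. ∎

It remains to choose $c$ so that placement never fails. Define
$$q=\left\lfloor\frac Lb\right\rfloor,\qquad Q=\left\lceil\frac Lb\right\rceil,\qquad\Lambda=\left\lfloor\frac{\tau-L}{b}\right\rfloor,\qquad\gamma(q,Q)=1+\max_{V\in\{1,2,\ldots\}}\frac{2QV}{V(V+1)+2Q(q+1)}.$$
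Then $\gamma_q=\gamma(q,q)$. The denominator exceeds $V^2+2Q^2\ge2\sqrt2\,QV$, so $\gamma(q,Q)<1+1/\sqrt2$. Taking $V=\lceil\sqrt2\,q\rceil$ shows that $\gamma_q=1+1/\sqrt2-O(1/q)$.

**Theorem 2.** Placement succeeds on every size sequence in each of the following cases:

(a) $\Lambda\ge Q$ and $c=2-1/(Q+1)$;

(b) $\Lambda>18Q>0$ and $c=\gamma(q,Q)+6\cdot2^{-\Lambda/(21Q)}$.

For $C(b,\tau)$, we have $\rho<2$ for all parameters, and $\rho\le\gamma(q,Q)+6\cdot2^{-\Lambda/(21Q)}$ whenever $L\ge1$.

*Proof sketch.* The complete proof is in the Appendix. Tracing a failure backward produces a chain of bursts for which the available parity symbols were used in full, with no message symbol counted twice. We cut this chain at random into blocks and bound the arrivals in each block by (1). Each cut costs about $Q$ extra bursts. Long blocks need fewer cuts, but they count increases of the benchmark before the online code could use them. Blocks of length about $\sqrt2\,Q$ balance these two costs. ∎

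For $L=0$, case (a) gives ratio $1$, in agreement with [1].

## IV. Infeasibility of Smaller Ratios for Online Schemes

The hard sequence grows gradually, stays level, and ends with one large message. It may stop at any time, which limits how much an online code can send early. The next lemma lists its sizes in reverse order.

**Lemma 3.** Let $q\ge1$, $J\ge0$ and $\varepsilon=(2/3)^{\lfloor J/(2q)\rfloor}$. There are positive rationals $w_0,\ldots,w_J$ and $1=v_0\ge v_1\ge\cdots\ge v_J$ such that
$$w_j+\cdots+w_{j+l-1}\le(l+q)\,v_j\quad\text{for all }j\ge0,\ l\ge1\text{ with }j+l-1\le J,\tag{2}$$
$$\sum_{j=0}^Jw_j\ge(1-\varepsilon)\,\gamma_q\Big(q+1+\sum_{j=1}^Jv_j\Big).\tag{3}$$

*Proof.* Let $V$ attain the maximum in $\gamma_q$. The maximized function decreases once $V^2\ge2q(q+1)$, so we may take $V\le2q$. Set $w_0=q+1$ and $w_1=\cdots=w_V=1$. For all $j\ge1$, set
$$v_j=w_{j+V}=\frac{w_j+\cdots+w_{j+V-1}}{V+q}.$$
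By induction, $w_1,w_2,\ldots$ is nonincreasing. Hence $w_{j+V}\le\frac23w_j$ for $j\ge1$.

For $j=0$, (2) is immediate. For $j\ge1$, it is an equality at $l=V$. Raising $l$ by one changes the left side minus the right side by $w_{j+l}-w_{j+V}$. So this difference is largest at $l=V$, and (2) follows.

Let $\Sigma=\sum_{j\ge1}v_j$, which is finite. Summing the recurrence gives $(V+q)\Sigma=V(V+1)/2+V\Sigma$, so $\Sigma=V(V+1)/(2q)$. Therefore
$$\sum_{j\ge0}w_j=q+1+V+\Sigma=\gamma_q\,(q+1+\Sigma).$$
The terms with $j>J$ form at most a fraction $(2/3)^{\lfloor J/V\rfloor}\le\varepsilon$ of this sum, which proves (3). ∎

**Theorem 3.** For $C(b,\tau)$ with $q\ge1$,
$$\rho\ge\gamma_q\left(1-(2/3)^{\lfloor(\Lambda-1)/(2q)\rfloor}\right).$$

*Proof.* Apply Lemma 3 with $J=\Lambda-1$, and let $d$ be a large common multiple of the denominators. A message of size $dw_j$ arrives in slot $(J-j)b$. Let *sequence $j$* be obtained by emptying all messages after that one, so that sequence $0$ is the full sequence. All these sequences have the same fixed length.

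*Offline scheme for sequence $j$.* Send symbols in order of arrival, up to $dv_j$ in each slot divisible by $b$. By (2), any $l$ consecutive arrivals fit in $l+q$ such slots. Applying this from the start of a busy period shows that each message is sent within $qb\le L$ slots. In slot $(J+q+1)b\le\tau$, send the sum of these packets, padded with zeros. The channel erases at most one of the packets involved. Hence $\mathrm{OPT}\le dv_j$ on sequence $j$.

*Condition on online codes.* In any code, the packets outside a burst determine all messages. So the number of symbols sent in $b$ consecutive slots is at most the redundancy.

Run a $c$-competitive code on sequence $0$. Before slot $(J-j+1)b$, it acts exactly as on sequence $j$. For $j\ge1$, it therefore sends at most $cdv_j+O(1)$ symbols in the $b$ slots starting at $(J-j)b$. It sends at most $cd+O(1)$ symbols in each of the $q+1$ groups of $b$ slots from $Jb$ onward. Together these groups cover $[0,Jb+L]$, and by the lossless-delay constraint those packets determine all messages. Thus
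$$d\sum_{j=0}^Jw_j\le cd\Big(q+1+\sum_{j=1}^Jv_j\Big)+O(1).$$
Let $d\to\infty$ and apply (3). ∎

The inequalities above are linear in the packet sizes. So the theorem also holds for randomized codes judged by their expected redundancy. Theorems 2 and 3 together give our first main result.

**Corollary 1.** For $C(b,\tau)$ with $L=qb$ and $q\ge1$, we have $|\rho-\gamma_q|=O(2^{-\Omega(\tau/L)})$, with absolute implied constants.

## V. Channels with Burst and Arbitrary Losses

Say that a channel has *weight $b$* if it can erase $b$ consecutive slots and never erases more than $b$ of any $\tau+1$ consecutive slots. Both $C(b,\tau)$ and $C(a,b,\tau)$ have weight $b$.

**Theorem 4.** Let $L\ge1$ and $\Lambda'=\tau-b+1-L\ge L$. For every channel of weight $b$,
$$\frac{L+1}{L+b}\left(1-(2/3)^{\lfloor(\Lambda'-1)/(2L)\rfloor}\right)\gamma_L\ \le\ \rho\ \le\ \frac{L+2b-1}{L+1}\,\min\left\{2,\ \gamma_L+6\cdot2^{-\Lambda'/(21L)}\right\}.$$
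In particular, $\rho\to1+1/\sqrt2$ as $L/b\to\infty$ and $\tau/L\to\infty$.

*Proof.* *Construction.* Put $\tau'=\tau-b+1\ge2L$. Run the Tracking Code for the parameters $(\tau',1,L)$, and call its benchmark $G'$. By Theorem 2, placement succeeds for some $c$ no larger than the displayed minimum.

A parity symbol reserved in slot $o$ is held by at most one symbol from each slot of $[o,o+\tau-b]$. All of these symbols belong to messages of index at least $o$. Replace the parity symbol by the $b$ parity symbols of a systematic MDS code on these symbols, sent one per slot in $(o+\tau-b,o+\tau]$. A field of size at least $\tau+1$ suffices. Each codeword loses at most $b$ symbols and is decoded by slot $o+\tau$. So both delay constraints hold, and the redundancy is at most $cb\,G'(t)+b(t+1)$.

*Comparing the benchmarks.* Let $G$ be the benchmark for $(\tau,b,L)$, and let $\delta=(b-1)/(L+1)$. We claim that
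$$F(u)=\frac{(1+\delta)G(u)+\delta\,G(u-L)}{b}$$
satisfies (1) for $(\tau',1,L)$. Lemma 2 then gives $bG'(t)\le(1+2\delta)G(t)\le(1+2\delta)\mathrm{OPT}$, which proves the upper bound.

Fix $s\le u$. The function $G$ is a nonnegative combination of unit steps, so it suffices to compare the right sides of (1) for a step at one slot $o$. Steps after $u$ contribute nothing. For $(\tau',1,L)$, a step at $o\le u$ contributes
$$\mu(o)=\min\{u+L-s+1,\ (o+\tau'-s)^+\}.$$
For $(\tau,b,L)$, it contributes at most $(\mu(o)+b-1)/b$, and it contributes zero if $\mu(o)=0$. So when $\mu(o)\ge1$, we need
$$b-1\le\delta\big(\mu(o)+\mu(o+L)\big),$$
where $\mu(o+L)$ is read as zero if $o+L>u$. This is clear if $\mu(o)\ge L+1$. Otherwise $1\le o+\tau'-s\le L$. Then $o+L\le s\le u$ and $\mu(o+L)\ge L+1$, which proves the claim.

*Converse.* Apply Lemma 3 with $q=L$ and $J=\Lambda'-1$. Let a message of size $dw_j$ arrive in slot $J-j$, and define sequence $j$ as before. For sequence $j$, an offline code sends up to $dv_j$ symbols per slot in order of arrival. By (2), it meets the lossless-delay constraint and finishes by slot $\tau-b$. It protects these symbols with $dv_j$ MDS codewords as above. Hence $\mathrm{OPT}\le bdv_j$.

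Run a $c$-competitive code on the full sequence. In the $b$ slots ending at $y$, it sends at most $cbdv_{J-y}+O(1)$ symbols if $0\le y<J$, and at most $cbd+O(1)$ symbols if $y\ge J$. Summing over $0\le y\le J+L+b-1$ counts each slot of $[0,J+L]$ exactly $b$ times. Letting $d\to\infty$ gives
$$\sum_{j=0}^Jw_j\le c\Big(L+b+\sum_{j=1}^Jv_j\Big)\le c\,\frac{L+b}{L+1}\Big(L+1+\sum_{j=1}^Jv_j\Big).$$
Now apply (3). ∎

When $L$ is small relative to $b$, a simpler code still has a bounded ratio, whatever the shape of the loss patterns.

**Theorem 5.** Every channel that erases at most $b<\tau/2$ of any $\tau+1$ consecutive slots has $\rho\le9\tau/(\tau-2b)$. For $C(a,b,\tau)$, we have $\rho\le13$ for all parameters.

*Proof.* Rounding affects only the additive term, so we omit it. Put $L'=\min\{L,\lfloor\tau/2\rfloor\}$, and spread each message evenly over its first $L'+1$ slots. Group the messages into consecutive blocks of $\lceil\tau/2\rceil$.

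For a block $[s,u]$, let $z_j$ be the number of its symbols sent in slot $j$. Let $\Delta=\max_E\sum_{j\in E}z_j$, where $E$ ranges over loss patterns. The interval $[u,s+\tau]$ has $\ell\ge\tau/2$ slots. In each of them, send $\Delta/(\ell-b)$ parity symbols of one systematic MDS code on the block. At most $\Delta$ message symbols are lost, and at least $\Delta$ parity symbols arrive. So the block is decoded by slot $s+\tau$, at a cost of at most $\Delta\tau/(\tau-2b)$.

Apply Lemma 1 to an optimal offline code. Part (i) gives
$$z_j\le\frac1{L'+1}\sum_{i=\max(s,\,j-L')}^{j+L}x_i^u.$$
Sum this over $j\in E$, and apply part (ii) to each of the $L+L'+1\le3(L'+1)$ resulting shifts of $E$. We obtain $\Delta\le3\sum_{j=s}^{u+\tau}p_j$. Each slot lies in at most three of the intervals $[s,u+\tau]$, which proves the first claim.

For $C(a,b,\tau)$, this gives $\rho\le13$ when $b\le2\tau/13$. Otherwise, encode each message separately. Send $S[i]$ in slots $i$ and $i+\tau$. Also send a $[\tau,\tau+1-a]$ MDS encoding of it over the slots $(i,i+\tau]$. If slot $i$ is lost, then either slot $i+\tau$ arrives or at most $a-1$ of these $\tau$ slots are lost. The redundancy is at most $2\tau K(0,t)/(\tau+1-a)$.

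To bound $\mathrm{OPT}$, we use the periodic erasure argument of [6]. Alternate $b$ losses with $\tau+1-a$ receptions. The losses inside any window $[i,i+\tau]$ form an allowed pattern on their own. So every valid code recovers all messages in order, re-encoding earlier packets as it goes. Averaging over shifts gives $\mathrm{OPT}\ge bK(0,t)/(\tau+1-a)$. The ratio is therefore at most $2\tau/b<13$. ∎

## VI. Conclusion

For long decoding deadlines, we have determined how much redundancy it costs not to know future message sizes. The factor is $\gamma_{\tau_L/b}$ for burst losses when $b\mid\tau_L$. It tends to $1+1/\sqrt2$ for both burst and sliding-window channels when $b\ll\tau_L\ll\tau$. In both cases, the limit is attained by tracking an explicit lower bound on the offline redundancy.

Three questions remain open. The first is the exact ratio at short deadlines: for burst losses, our results place the supremum of $\rho$ over all parameters in $[1+1/\sqrt2,\,2]$. The second is the exact limit when $b\nmid\tau_L$, where our bounds tend to $\gamma_q$ and $\gamma(q,q+1)$. The third is the best constant for arbitrary losses when $\tau_L$ is small.

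## Appendix: Proof of Theorem 2

Suppose that a symbol $\omega$ of $S[T]$ is the first whose placement fails. We consider only $\omega$ and the symbols preceding it. A symbol of $S[u]$ is *pending at $g$* if $u\le g\le u+L$ and it was not placed in any slot up to $g$. In that case, slot $g$ was rejected for it.

### A. A chain of saturated bursts

**Lemma 4.** If $\alpha\in S[u]$ is pending at $g$, then for some $y\in[g,g+b-1]$, at least $C_u(y)$ symbols preceding $\alpha$ are sent in $(y-b,g]$.

*Proof.* For $y$ in this range we have $y-\tau<u$, so $C_u(y)=M(u)-M(y-\tau)$. We use induction on the order of the symbols.

Since slot $g$ was rejected, at least $C_u(y')$ predecessors of $\alpha$ are exposed at some $y'\in[g,g+b-1]$. If none of them is sent after $g$, take $y=y'$. Otherwise, among those sent after $g$, let $\beta\in S[u']$ be the last in the order. It is pending at $g$. Let $y$ be given by the induction hypothesis for $\beta$.

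The placement rule forbids $\beta$ from being exposed at $y$. So $\beta$ is sent after $y$, and $y<y'$. The rule also shows that at most $C_{u'}(y')$ symbols up to and including $\beta$ are exposed at $y'$. Hence at least $M(u)-M(u')$ symbols strictly between $\beta$ and $\alpha$ are sent in $(y'-b,g]\subseteq(y-b,g]$. Together with the $C_{u'}(y)$ predecessors of $\beta$ sent there, they number at least $C_u(y)$. ∎

Start with $g_1=T+L$ and $u_1=T$. Given a symbol of $S[u_r]$ pending at $g_r$, take $y_r$ from Lemma 4 and set $g_{r+1}=y_r-b$. Let $u_{r+1}$ be the largest index at most $u_r$ of a message with a symbol pending at $g_{r+1}$. If there is none, stop and set $\nu=r$. We have
$$g_r-b\le g_{r+1}<g_r,\qquad u_r\le g_r\le u_r+L,\qquad y_r-\tau<u_r.\tag{4}$$
In particular, the process stops, and the $y_r$ decrease.

Put $\kappa_r=K(g_{r+1}+1,u_r)$. For $r\le q+1$ we have $g_r\ge T$, so $\omega$ is pending at $g_r$. Hence $\nu\ge q+1$, $u_1=\cdots=u_{q+1}=T$, and $\kappa_1=\cdots=\kappa_q=0$.

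The symbols counted by Lemma 4 at step $r$ are sent in $(g_{r+1},g_r]$, so no symbol is counted twice. Consider one of them, from a message $i\le u_r$. If $i\le g_{r+1}$, it is pending at $g_{r+1}$, so the chain continues with $u_{r+1}\ge i$. Repeating this, we reach an $r'$ with $g_{r'+1}<i\le u_{r'}$. Thus the symbol is counted in some $\kappa_{r'}$. The same holds for $\omega$. Therefore
$$\sum_{r=q+1}^{\nu}\kappa_r>\sum_{r=1}^{\nu}C_{u_r}(y_r)\ge c\sum_{r=1}^{\nu}\big(G(u_r)-G(y_r-\tau)\big).\tag{5}$$
We will contradict (5).

### B. Bounding the arrivals along the chain

For $q+1\le i\le i'\le\nu$, we claim that
$$\sum_{r=i}^{i'}\kappa_r\le\sum_{r=\max(1,\,i-Q)}^{i'}\big(G(u_i)-G(y_r-\tau)\big)^+.\tag{6}$$
The left side is at most $K(s,u_i)$ with $s=g_{i'+1}+1$, and we may assume $s\le u_i$. By (4),
$$u_i+L\le g_1\le s-1+i'b\qquad\text{and}\qquad u_i\le g_i\le s-1+(i'-i+1)b.$$
So $N(s,u_i)\le\min\{i',\,i'-i+1+Q\}$. Also $s-1+lb\ge y_{i'+1-l}$ for $1\le l\le i'$. Now (1) gives (6).

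We compare (5) and (6) one level at a time. For real $\theta$, let $A$ be the least $r$ with $G(y_r-\tau)<\theta$, and let $B$ be the greatest $r$ with $G(u_r)\ge\theta$. Levels at which either is undefined contribute to neither right side, so we omit them. Put $\lambda=B-A+1$, which is nonnegative by (4). Then
$$\sum_{r=1}^{\nu}\big(G(u_r)-G(y_r-\tau)\big)=\int\lambda\,d\theta.$$

Since $u_1=\cdots=u_{q+1}$, we have $B\ge q+1$. If $B<\nu$, then for $1\le l\le\min\{B,\Lambda\}$,
$$y_{B+1-l}\le g_{B+1}+lb\le u_{B+1}+\tau.$$
Thus $G(y_{B+1-l}-\tau)\le G(u_{B+1})<\theta$, and so $\lambda\ge\min\{B,\Lambda\}$. Every level therefore has at least one of three types:

- **(I)** $B=\nu$;
- **(II)** $A=1$ and $\lambda=B\ge q+1$;
- **(III)** $\lambda\ge\Lambda$.

Choose a set of *cuts* among the integers greater than $q+1$. Partition $[q+1,\nu]$ into blocks, starting a new block at each cut, and sum (6) over the blocks. At level $\theta$, a block $[i,i']$ contributes the number of integers in $[\max(A,i-Q),i']$ if $i\le B$, and contributes zero otherwise.

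Let $D$ be the number of indices after $B$ in the block containing $B$. Since $q+1-Q\le1$, the total contribution at level $\theta$ is at most
$$\Phi=\lambda+D+\sum_{\text{cuts }i\in(A,B]}\min\{Q,\,i-A\}.$$
Hence $\sum_r\kappa_r\le\int\Phi\,d\theta$. To contradict (5), it suffices to choose the cuts at random so that $\mathbb E\Phi\le c\lambda$ at every level. Note that $D=0$ for type (I).

### C. Case (a)

Take as cuts a uniformly random residue class modulo $Q+1$. Then $\mathbb ED\le Q/2$, and each integer is a cut with probability at most $1/(Q+1)$. Recall that $c=1+Q/(Q+1)$.

For type (I), $\mathbb E\Phi\le c\lambda$ is immediate.

For type (II), the cuts that count lie in $[q+2,\lambda]$. Since $Q+1\le2(q+1)$,
$$\mathbb E\Phi\le\lambda+\frac Q2+(\lambda-q-1)\frac Q{Q+1}\le c\lambda.$$

For type (III), we have $\lambda\ge Q$, so $\sum_{j=1}^{\lambda-1}\min\{Q,j\}=Q\lambda-Q(Q+1)/2$. Hence
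$$\mathbb E\Phi\le\lambda+\frac Q2+\frac{Q\lambda}{Q+1}-\frac Q2=c\lambda.$$

### D. Case (b)

Let $V$ be the largest integer with $V(V-1)\le2Q(q+1)$. Then $V\le2Q$. The quantity $Q/U-(U-1)/(2(q+1))$ is nonnegative at $U=V$ and negative at $U=V+1$. So there is a random $U\in\{V,V+1\}$ with
$$\xi:=\mathbb E\,\frac QU=\frac{\mathbb E(U-1)}{2(q+1)}.$$
On these two values, $1/U=(2V+1-U)/(V(V+1))$. Substituting gives
$$\xi=\frac{2QV}{V(V+1)+2Q(q+1)}\le\gamma(q,Q)-1.$$
Also $U\le3Q$ always.

Given $U$, take a uniformly random residue class modulo $U$ as the candidate cuts. Mark every second candidate, choosing uniformly between the two ways of doing so. Delete each marked candidate $i$ independently with probability
$$f(i)=\min\left\{1,\ 2^{(i-\Lambda+18Q)/(21Q)}\right\}.$$
The remaining candidates greater than $q+1$ are the cuts. Since $U\le3Q$,
$$Q\cdot\Pr(i\text{ is a cut}\mid U)\le\frac QU\Big(1-\frac{f(i)}2\Big)\le\frac QU-\frac{f(i)}6.$$
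The first candidate after $B$ is uniform on $[B+1,B+U]$. If it is deleted, the next one survives. Averaging over $U$, we obtain
$$Q\cdot\Pr(i\text{ is a cut})\le\xi-\frac{f(i)}6,\qquad\mathbb ED\le(q+1)\xi+\frac{3Q}2f(B+3Q)\le3Q.\tag{7}$$

For type (I), (7) gives $\mathbb E\Phi\le(1+\xi)\lambda$.

For type (II), it gives
$$\mathbb E\Phi\le(1+\xi)\lambda+\frac{3Q}2f(B+3Q)-\frac16\sum_{i=q+2}^Bf(i).$$
If the sum has at least $18Q$ terms, each of its last $18Q$ terms is at least $f(B+3Q)/2$. Then $\mathbb E\Phi\le(1+\xi)\lambda$. Otherwise $B\le19Q$. Since $\lambda\ge Q$, the excess over $(1+\xi)\lambda$ is then at most
$$\tfrac32\,\lambda f(22Q)\le6\lambda\cdot2^{-\Lambda/(21Q)}.$$

For type (III), the interval $(A,B]$ has $\lambda-1\ge18Q$ elements. Since $B\ge\Lambda$, we have $f=1$ on the last $18Q$ of them. By (7),
$$\mathbb E\Phi\le\lambda+3Q+\xi\lambda-\frac{18Q}6=(1+\xi)\lambda.$$

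So $\mathbb E\Phi\le c\lambda$ at every level. This contradicts (5), and placement never fails in either case.

### E. The bounds on $\rho$

If $\Lambda\ge Q$, case (a) and Theorem 1 give $\rho<2$.

If $\Lambda<Q$, then $\tau<L+Qb\le2(q+1)b$. Use the separate encoding of [1], [2]: split each message into $q+1$ equal pieces sent $b$ slots apart, and send their sum $b$ slots after the last piece. Up to rounding, its redundancy is $K(0,t)/(q+1)$. The rate bound $\tau/(\tau+b)$ of [2] gives $\mathrm{OPT}\ge bK(0,t)/\tau$. Hence $\rho\le\tau/((q+1)b)<2$.

The last bound of Theorem 2 follows from case (b) and Theorem 1 when $\Lambda>18Q$. Otherwise that bound exceeds $2$, so it holds as well. ∎
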